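\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Decay, capture and unlimited growth of energy in a driven stadium-like billiard: a proof of separation at the resonance velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the sinusoidally driven stadium-like billiard, in the static boundary approximation, suggest that a resonance velocity separates decay of energy from Fermi acceleration. We prove such a separation for an explicit open set of tables and all small driving amplitudes. It takes place near an elliptic periodic orbit without time-reversal symmetry. Above the resonance velocity, an open set of particles accelerates forever, with velocity growing as the square root of the number of collisions and with an explicit coefficient. Just below it the particles lose energy. For almost every table of the set there are also attractors at low velocities, whose number is unbounded as the amplitude tends to zero. The three effects follow from exact formulas for the second-order drift and contraction. Both rates vanish at the period-one orbits, to which the phenomenon had been attributed.
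\end{abstract}

\section{Introduction}

A particle that collides with moving walls may gain energy without bound, an effect known as Fermi acceleration (FA) \cite{fermi}. According to the Loskutov--Ryabov--Akinshin conjecture, chaos in a static billiard leads to FA once the boundary is driven \cite{lra}. Little has been proved when the phase space is mixed. Accelerating trajectories can be built from hyperbolic orbits \cite{gt,dft}, but these constructions do not give sets of positive measure. Such sets are known for rectangles with moving slits or platforms \cite{zhou,kz}. The theories of acceleration of ensembles in mixed phase space rely on statistical assumptions \cite{grt,bat}.

For the stadium-like billiard, Loskutov and Ryabov identified a velocity $V_r$ at which the drive resonates with the rotation around a stable orbit. In simulations, faster particles accelerate and slower ones lose energy \cite{lr,rl}. Livorati, Palmero, Dettmann, Caldas and Leonel \cite{liv} studied this separation in the static boundary approximation (see also \cite{pal}). They measured a growth exponent close to $1/2$ above $V_r$. Below $V_r$ they saw orbits settle on velocity plateaus as though attracted by the period-one fixed points. Their evidence is numerical, and they left the mechanism of capture open.

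Here we prove that separation at a resonance velocity, the exponent $1/2$ and permanent capture all occur for the mapping of \cite{liv}. To our knowledge this is the first proof that a set of positive measure accelerates in this model, and the first proof that it has attractors with elastic collisions. We work near one periodic orbit in an open set of tables. That set does not contain the particular table simulated in \cite{liv}.

Several of the ideas have a history. The static boundary approximation is known to alter the mean energy gain under random driving \cite{karlis,dj}. Reversible systems can have attractors away from their symmetric orbits \cite{pob,rq}, and asymmetric orbits arise in the bifurcations studied by Rimmer \cite{rimmer}. A drift that is enhanced near a resonance was recently reported for a rough disk in a driven circle \cite{pinto}. Normal forms and passage through resonance are classical tools \cite{akn}. We need estimates that remain uniform as the velocity tends to infinity, and we derive them below.

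Section \ref{sec2} presents the mapping and the periodic orbit. Section \ref{sec3} states the theorem, computes the drift, justifies the averaging and follows the transport along the velocity axis. Conclusions are drawn in Section \ref{sec4}.

\section{The model, the mapping and an asymmetric periodic orbit}
\label{sec2}

The table consists of two parallel walls of length $l$, closed by two circular arcs of width $a$ and depth $b$. We choose units in which the radius of the arcs and the driving frequency equal one. Then $a=2\sin\Phi$ and $b=1-\cos\Phi$, where $\Phi$ is the half-angle of an arc. We put $d=2\cos\Phi-l$. In the static boundary approximation the arcs stay in place, but reflect the particle as if they had normal velocity $B(t)=B_0\cos t$.

A collision with an arc is described by its time $t$, its position $\varphi\in(-\Phi,\Phi)$, the speed $V^\pm$ and the angle $\beta^\pm$ between the velocity and the tangent. The signs $-$ and $+$ mean before and after the collision. With $p=V\cos\beta$ and $u=V\sin\beta$, the reflection law is
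\begin{equation}
p^+=p^-,\qquad u^+=u^-+2B(t). \label{kick}
\end{equation}
All the orbits considered here have $u^-\gg B_0$. A flight of length $L_j$ gives $V^-_{j+1}=V^+_j$ and $t_{j+1}=t_j+L_j/V_j^+$. For successive collisions with the same arc,
\begin{equation}
\beta^-_{j+1}=\beta_j^+,\qquad \varphi_{j+1}=\varphi_j+2\beta_j^+,\qquad L_j=2\sin\beta_j^+. \label{succ}
\end{equation}
For an indirect collision, reached after $m$ reflections on the straight walls, unfolding gives
\begin{equation}
\begin{aligned}
&\chi_j=\beta_j^++\varphi_j=\beta^-_{j+1}-\varphi_{j+1},\\
&\cos\beta_j^++\cos\beta_{j+1}^-=d\cos\chi_j+ma\sin\chi_j,\\
&L_j=\sin\beta_j^++\sin\beta_{j+1}^-+ma\cos\chi_j-d\sin\chi_j .
\end{aligned}\label{ind}
\end{equation}
This is the mapping of \cite{liv}, written with $\beta=\pi/2-\alpha$ and $\chi=\pi/2-\psi$ in place of the angles $\alpha,\psi$ used there.

Let $E=V^2/2$. Since
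\begin{equation}
dL_j=\cos\beta^-_{j+1}\,d\varphi_{j+1}-\cos\beta^+_j\,d\varphi_j, \label{dL}
\end{equation}
a flight changes $E\,dt-p\,d\varphi$ by the exact form $-d(VL/2)$. Flights therefore preserve the loop integrals of this form and the Liouville volume $dp\,d\varphi\,dE\,dt=u\,du\,dp\,d\varphi\,dt$. The collision (\ref{kick}) multiplies this volume by $u^+/u^-$.

We now construct the orbit. Take $0<\eta<\beta<\pi/4$, write $c_j=\cos j\beta$ and $s_j=\sin j\beta$ for $j=1,2$, and consider the table
\begin{equation}
a=\rho s_2,\qquad d=\rho c_2,\qquad \rho=\frac{c_1+c_2}{\cos\eta}. \label{table}
\end{equation}
The map $(\beta,\eta)\mapsto(a,d)$ is a local diffeomorphism, so open sets of parameters give open sets of tables. We assume
\begin{equation}
\rho<2,\qquad \sin(\beta+\eta)<\rho s_2/2, \label{adm}
\end{equation}
which imply $l>0$ and $\beta+\eta<\Phi<2\beta$.

For $B_0=0$, let $\mathcal O$ consist of two successive collisions with one arc and one collision with the other:
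\[
(\varphi_j,\beta_j)=(\eta-\beta,\beta),\quad(\eta+\beta,\beta),\quad(-\eta,2\beta),\qquad j=1,2,3.
\]
Both indirect flights have $m=1$, with $\chi_2=2\beta+\eta$ and $\chi_3=2\beta-\eta$. Equations (\ref{succ}) and (\ref{ind}) hold because $d\cos\chi+a\sin\chi=\rho\cos(\chi-2\beta)$.

The orbit is admissible. First, $|\varphi_j|<\Phi$. Second, the lines of the indirect flights meet the full circles again at $3\beta+\eta$, $-4\beta-\eta$, $4\beta-\eta$ and $\eta-3\beta$. All these points lie outside the arcs, so the flights leave and enter the caps through their chords. With $h=\rho\sin\eta$, the flight lengths and the total length are
\[
L_1=2s_1,\quad L_2=s_1+s_2-h,\quad L_3=s_1+s_2+h,\quad \mathcal L=4s_1(1+c_1).
\]
Time reversal combined with a reflection replaces $\eta$ by $-\eta$ and gives a different orbit.

\section{Analytical results}
\label{sec3}

A \emph{lap} is one passage around the periodic orbit. Let $z$ be a smooth complex coordinate on the plane of $(\varphi,\beta^-)$ at the first collision, vanishing on the orbit. We write $z_n,V_n$ for the state after $n$ laps.

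\begin{theorem}
There is an open set $\mathcal P$ of tables (\ref{table}) with the properties below. It contains $\beta=\pi/6$, $0<\eta\le0.1$, and for each $\beta\le\pi/6$ it contains all sufficiently small $\eta>0$.

On $\mathcal P$ the orbit $\mathcal O$ has multipliers $e^{\pm i\sigma}$ with $0<\sigma<\pi/3$. Put $V_r=\mathcal L/\sigma$. For each statement there is $c_0>0$ such that it holds for all sufficiently small $B_0>0$, every initial time, and every $|z_0|\le c_0(B_0/V_0)^{3/4}$.
\begin{enumerate}
\item[(i)] \emph{Growth.} Fix $V_+>V_r$. If $V_0\ge V_+$, then $z_n\to0$ and, for all large $n$,
\begin{equation}
V_n^2=\big[4\sin^2\!\beta\,\sin2\beta\,\cot\eta+O(B_0^{1/2})\big]B_0^2\,n. \label{law}
\end{equation}
\item[(ii)] \emph{Decay.} Fix $V_r/2<V_a<V_b<V_r$. If $V_a<V_0\le V_b$, the velocity falls to $V_a$ within $O(B_0^{-2})$ laps. The fall is monotone up to oscillations of size $O(B_0)$.
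\item[(iii)] \emph{Capture.} For almost every table in $\mathcal P$ there are velocities $V_r>V^{(1)}>V^{(2)}>\dots\to0$ with the following property. Fix $J$. The lap map has $J$ disjoint compact regions, each mapped into its own interior. If $|V_0-V^{(j)}|\le c_0$ with $j\le J$, the orbit lies in the $j$th region, and
\[
\limsup_{n\to\infty}|V_n-V^{(j)}|=O(B_0^{1/2}),\qquad \limsup_{n\to\infty}|z_n|=O(B_0).
\]
\end{enumerate}
\end{theorem}

At $V=V_r$ the period of rotation around $\mathcal O$ equals the driving period. This is the resonance condition of \cite{lr,liv}, applied to $\mathcal O$. For example, $\beta=\pi/6$ and $\eta=0.1$ give $a\approx1.189$, $b\approx0.196$, $l\approx0.922$ and $V_r\approx6.24$.

\subsection{Resonance velocity}
\label{sec31}

Consider first any elliptic periodic orbit of any static table, avoiding corners and tangencies. Let it have multipliers $e^{\pm i\sigma}$, length $\mathcal L$ and $q$ collisions with the arcs. These occur at angles $\beta_j$ and path lengths $\ell_j$, with $\ell_{j+q}=\ell_j+\mathcal L$. Put
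\[
k=1/V,\qquad \theta=k\mathcal L,\qquad \varepsilon=B_0k,\qquad \kappa_j=\cos\beta_j\,e^{ik\ell_j}.
\]
The unperturbed collision times are $\Theta+k\ell_j$. To first order, (\ref{kick}) gives $\beta^+-\beta^-=2kB\cos\beta$. We therefore look for first-order variations
\begin{equation}
\delta\beta_j^\pm=\varepsilon\re[(y_j\pm\kappa_j)e^{i\Theta}],\qquad \delta\varphi_j=\varepsilon\re[f_je^{i\Theta}], \label{resp}
\end{equation}
which satisfy the linearised flight equations and $(y_{j+q},f_{j+q})=e^{i\theta}(y_j,f_j)$. The solution exists and is unique if $e^{i\theta}\ne e^{\pm i\sigma}$. Define
\begin{align}
\Gamma(k)&=\re\sum_{j=1}^q\bar\kappa_jy_j, \label{Gamma}\\
Q(k)&=\sum_{i\ne j}\frac{\sin\beta_i}{\sin\beta_j}\,\frac{\sin(\theta/2-kD_{ij})}{\sin(\theta/2)}, \notag\\
\Lambda(k)&=-\re\sum_{j=1}^q\frac{\bar\kappa_j}{\sin\beta_j}\Big(ikf_j+\frac{y_j}{\sin\beta_j}\Big)-\frac{d}{dk}(kQ), \label{Lambda}\\
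2M(k)&=\Lambda-\Gamma+k\frac{d\Gamma}{dk}. \label{M}
\end{align}
In $Q$ the indices run from $1$ to $q$, and $D_{ij}\in(0,\mathcal L)$ is the path length from collision $i$ forward to collision $j$. Lemma \ref{lem1} will show that $\varepsilon^2\Gamma$ is the drift of $\log V$ per lap, and that $\varepsilon^2M$ is the growth rate of oscillations around the orbit.

We evaluate these functions for $\mathcal O$. Take $\ell_1=-s_1$, $\ell_2=s_1$, $\ell_3=\mathcal L/2-h$, and set
\[
\nu=ks_1,\quad \gamma=kh,\quad \mu=\theta/2-\nu,\quad \zeta=e^{i\theta/2}=C+iS,\quad K=c_2e^{-i\gamma}.
\]
Then $\kappa_1=c_1e^{-i\nu}$, $\kappa_2=c_1e^{i\nu}$ and $\kappa_3=\zeta K$. Since $\beta_1^+=\beta_2^-$, we can write $y_1=Z-\kappa_1$, $y_2=Z+\kappa_2$ and $y_3=\zeta Y$. Since $\chi_2+\chi_3=\beta_3^-+\beta_3^+$, the amplitudes of $\delta\chi_2$ and $\delta\chi_3$ have the form $\zeta(Y+P)$ and $\zeta(Y-P)$.

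It remains to impose $\chi_0+\chi_2=\beta_1^-+\beta_1^++\beta_2^-+\beta_2^+$, where $\chi_0$ is $\chi_3$ one lap earlier, and the second line of (\ref{ind}) for the two indirect flights. Using $2s_1c_1=s_2$, these read
\begin{align*}
CY+iSP&=2Z+2ic_1\sin\nu,\\
s_1\zeta^{-1}Z+s_2e^{-i\mu}+s_2(Y-K)&=h(Y+P),\\
s_1\zeta Z-s_2e^{i\mu}+s_2(Y+K)&=-h(Y-P).
\end{align*}
Eliminating $P$ leaves
\begin{equation}
\begin{aligned}
hY+is_1SZ&=s_2(\cos\mu-K),\\
2hZ-is_2SY&=s_2(\cos\nu-CK)-2ihc_1\sin\nu,
\end{aligned}\label{sys}
\end{equation}
with determinant $\Delta=2h^2-s_1s_2S^2$. The unforced system has a nonzero solution when $\Delta=0$. Hence, under the condition
\begin{equation}
8h^2<s_1s_2, \label{ell}
\end{equation}
the orbit is elliptic, with $\sin^2(\sigma/2)=2h^2/(s_1s_2)$ and $0<\sigma<\pi/3$. Solving (\ref{sys}) gives
\begin{align*}
\Delta\re Z&=s_2[h(\cos\nu-c_2C\cos\gamma)-s_2c_2S\sin\gamma],\\
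\Delta\re(\bar KY)&=s_2c_2[h\cos\gamma\,(2C\cos\nu+S\sin\nu)-2hc_2+s_1S\cos\nu\sin\gamma].
\end{align*}
As $\Gamma=2c_1\cos\nu\re Z+\re(\bar KY)$, we obtain
\begin{equation}
\Gamma(k)=\frac{h\,N}{s_1[\sin^2(\sigma/2)-\sin^2(\theta/2)]}, \label{drift}
\end{equation}
where
\begin{equation}
\begin{aligned}
N={}&2c_1\cos^2\nu-2c_2^2+c_2\cos\gamma\,[2(1-c_1)C\cos\nu+S\sin\nu]\\
&-c_2s_1(4c_1^2-1)S\cos\nu\,\frac{\sin\gamma}{h}.
\end{aligned}\label{N}
\end{equation}

Let $\mathcal P$ be the open set on which (\ref{adm}) and (\ref{ell}) hold and $N>0$ for $0\le\theta\le2\sigma$. On $\mathcal P$ the drift changes sign through a simple pole at $V_r$:
\begin{equation}
\Gamma>0\ \text{ for } V_r<V\le\infty,\qquad \Gamma<0\ \text{ for } V_r/2\le V<V_r. \label{sign}
\end{equation}

We check that $\mathcal P$ contains the stated tables. As $\eta\to0$, condition (\ref{adm}) reduces to $c_1(c_1+c_2)>1$, which holds for $\beta\le\pi/6$. In this limit $h,\sigma\to0$, while $N$ extends continuously to $h=0$ and equals $2(1-c_2)(c_1+c_2)>0$ at $k=0$.

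For $\beta=\pi/6$ and $\eta\le0.1$ we have $\rho<1.38$, $h<0.14$ and $\sin(\beta+\eta)<0.585<0.591<\rho s_2/2$. If $0\le\theta\le\pi$, then $\gamma\le\nu<0.43$ and the term containing $\cos\gamma$ in (\ref{N}) is nonnegative. Thus $N\ge\sqrt3(1-\nu^2)-\frac12-\nu>0$.

We also need the contraction rate at infinite velocity. In $Q$ the pairs $(1,2)$ and $(2,1)$ cancel, and the other four give
\begin{equation}
Q=-\frac{4c_1^2-1}{c_1}\,\frac{\sin\gamma\cos\nu}{S}. \label{Q}
\end{equation}
At $k=0$, system (\ref{sys}) gives $Y=2Z=2s_1^2s_2/h$. Therefore
\begin{align*}
\Gamma(0)&=\frac{2s_1^2s_2(c_1+c_2)}h=2s_1^2s_2\cot\eta,\\
\Lambda(0)&=-\frac{2s_2}{h}\Big(c_1+\frac{c_2}{4c_1^2}\Big)+\frac{2(4c_1^2-1)h}{c_1\mathcal L}.
\end{align*}
By $\mathcal L>4s_1$ and (\ref{ell}), the last term is less than $c_1s_2/(4h)$. Also $\Gamma(0)<2c_1s_2/h$, because $s_1^2<1/2$. Hence $\Lambda(0)<-\frac78\Gamma(0)$, and
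\begin{equation}
M(0)<-\tfrac34\,\Gamma(0). \label{stab}
\end{equation}

\subsection{Averaging analysis}

Call $k\ge0$ \emph{nonresonant} if $\theta\notin\{\pi,2\pi,\dots\}$ and none of the numbers
\begin{equation}
\sigma\pm\theta,\quad 2\sigma\pm\theta,\quad 3\sigma\pm\theta,\quad \sigma\pm2\theta,\quad 2\sigma\pm2\theta \label{res}
\end{equation}
lies in $2\pi\mathbb Z$. On $\mathcal P$, the only resonances with $0\le\theta<2\sigma$ are $\theta=\sigma/2$ and $\theta=\sigma$. At the first collision we use the corrected phase $\tau=t-k\cos\beta_1(\varphi-\varphi_1)$. A prime denotes the value one lap later.

\begin{lemma}\label{lem1}
Take a periodic orbit as in Section \ref{sec31}, with $e^{ij\sigma}\ne1$ for $1\le j\le4$. Let $I\subset[0,\infty)$ be a compact interval of nonresonant values of $k$. For a suitable choice of $z$ and small $B_0$, there are smooth functions
\[
x=\log V+O(B_0),\qquad W=z\,(1+O(B_0))+O(\varepsilon)
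\]
such that, for $0<k\in I$ and $|W|\le\varepsilon^{3/4}$,
\begin{align}
x'&=x+\varepsilon^2[\Gamma(k)+O(B_0^{1/2})], \label{nfx}\\
W'&=W\exp\{i\sigma+i\vartheta+\varepsilon^2[M(k)+O(B_0^{1/2})]\}+O(\varepsilon^3). \label{nfW}
\end{align}
Here $\vartheta=O(\varepsilon)$ is real, and $\tau'=\tau+\theta+O(\varepsilon)$. The estimates are uniform on $I$, even if $0\in I$.

If $0\notin I$ and the only failure of nonresonance on $I$ is $\sigma-2\theta=0$, the same holds with two changes. A term $\varepsilon^2f(k)e^{2i\tau}$, with $f$ smooth, is added to (\ref{nfW}), and $M$ is replaced by a bounded function.
\end{lemma}

\begin{proof}
Choose $z$ so that the static lap map has the Birkhoff normal form
$z'=e^{i(\sigma+\sigma_1|z|^2)}z+O(|z|^4)$, with $\sigma_1$ real. This is possible for an area-preserving map at an elliptic point without resonances of order at most four \cite{akn}.

Put $\xi=\varepsilon e^{i\tau}$. The collision law involves $B$ only through $B/V$, and each flight time is $k$ times a smooth function. Hence
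\[
\log(V'/V)=U,\qquad \tau'=\tau+\theta+kT,\qquad \xi'=\xi e^{i\theta+ikT-U},
\]
where $z'$, $U$ and $T$ are smooth functions of $(z,\xi,k)$, including at $k=0$. Clearly $U=O(\varepsilon)$. By (\ref{dL}) and the definition of $\tau$, we have $T=O(\varepsilon+|z|^2)$.

\emph{Step 1: the transverse equation.} Starting from $w=z$, we treat the monomials $w^{j_1}\bar w^{j_2}\xi^{j_3}\bar\xi^{j_4}$ of degree at most three with $j_3+j_4\ge1$, in order of increasing degree. Adding $c(k)$ times such a monomial to $w$ changes its coefficient in $w'$ by
\[
c(k)\big(e^{i(j_1-j_2)\sigma+i(j_3-j_4)\theta}-e^{i\sigma}\big).
\]
All other changes have higher degree, since $k'-k=O(\varepsilon)$.

We keep the monomials with $(j_1,j_2)=(1,0)$ and those that are cubic in $\xi,\bar\xi$. The others can be removed, because their divisors correspond to $\sigma$, $2\sigma$ or one of the numbers (\ref{res}). Then $w=z+O(\varepsilon)$ and
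\begin{equation}
w'=w\exp(i\sigma+i\sigma_1|w|^2+\varepsilon A_1+\varepsilon^2A_2)+O\big(\varepsilon^3+(|w|+\varepsilon)^4\big). \label{w}
\end{equation}
Here and in Step 2, a function of $(\tau,k)$ with index $1$ contains only the harmonics $\pm1$ of $\tau$. One with index $2$ contains only the harmonics $0,\pm2$.

Since $U$ vanishes at $\xi=0$, it is the sum of $\varepsilon U_1+\varepsilon^2U_2$, a real bilinear form in $w$ and $\xi$, and a remainder $O(\varepsilon(|w|+\varepsilon)^2)$. Because $e^{i(\sigma\pm\theta)}\ne1$, the bilinear form is the increment of another such form, up to a remainder of the same size. We subtract that form from $\log V$.

\emph{Step 2: averaging uniformly in $k$.} Let $g=\varepsilon g_1+\varepsilon^2g_2$ be real. We claim that there are a real $H=O(B_0)$ and a smooth $g_*(k)$ with
\begin{equation}
g=H'-H+\varepsilon^2g_*(k)+O\big(\varepsilon(|w|+\varepsilon)^2+B_0\varepsilon^2\big). \label{cob}
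\end{equation}
Solve $G_1(\tau+\theta,k)-G_1(\tau,k)=kg_1$. The solution is smooth also at $k=0$, because $k/(e^{ik\mathcal L}-1)$ is. Write $T=\varepsilon T_1+O((|w|+\varepsilon)^2)$ and recall that $k'=ke^{-U}$. The increment of $B_0G_1$ is then
\[
\varepsilon g_1+\varepsilon^2\tilde g_2+O(\varepsilon(|w|+\varepsilon)^2),\qquad \tilde g_2=T_1\partial_\tau G_1-U_1\partial_kG_1.
\]
Let $g_*$ be the mean of $g_2-\tilde g_2$ over $\tau$. Solve $G_2(\tau+\theta,k)-G_2(\tau,k)=k(g_2-\tilde g_2-g_*)$ in the same way. Then $H=B_0G_1+B_0\varepsilon G_2$ satisfies (\ref{cob}).

Apply (\ref{cob}) to $\varepsilon U_1+\varepsilon^2U_2$, and subtract $H$ from the corrected $\log V$ to define $x$. Apply it to $\re(\varepsilon A_1+\varepsilon^2A_2)$, and set $W=we^{-H}$. For $|w|=O(\varepsilon^{3/4})$, the remainders in (\ref{w}) and (\ref{cob}) are $O(\varepsilon^3)$ and $O(\varepsilon^2B_0^{1/2})$. This proves (\ref{nfx}) and (\ref{nfW}) with some smooth coefficients $\Gamma_*$ and $M_*$.

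Near $2\theta=\sigma$ we leave the monomial $\xi^2$ in (\ref{w}), which gives the stated variant. The coefficient $\Gamma_*$ is unaffected, because $U_1$, $U_2$ and $T_1$ depend only on the substitution of degree one.

\emph{Step 3: $\Gamma_*=\Gamma$.} By continuity it suffices to work near a nonresonant $k>0$. There the remainders above are Taylor remainders of smooth functions of $(W,B_0)$ and may be differentiated. On $W=0$ they are $O(B_0^3)$. By adding a first harmonic of size $B_0$ to $\tau$, we obtain a phase $\Theta$ with
\[
\Theta'=\Theta+\mathcal Le^{-x}+O(B_0^2)\quad\text{on }W=0.
\]
Let $\mathcal C_x$ be the circle $W=0$, $x=$ constant. For the rest of the proof put $V=1/k=e^x$ and $\ell_1=0$, and let $\langle\cdot\rangle$ be the mean over $\Theta$. Along trajectories starting on $\mathcal C_x$, the first-order variations are first harmonics of $\Theta$, shifted by $\theta$ after a lap. They are therefore given by (\ref{resp}).

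The integral of $E\,dt-p\,d\varphi$ over $\mathcal C_x$ is $\pi e^{2x}+O(B_0)$, smoothly in $x$. The image of $\mathcal C_x$ agrees with $\mathcal C_{x+\varepsilon^2\Gamma_*}$ up to $O(B_0^3)$ in $C^1$. One lap thus changes the integral by $2\pi B_0^2\Gamma_*+O(B_0^3)$.

Flights do not change the integral, and a collision adds $\oint B(t)(u^++u^-)\,dt$. Since $\oint B\,dt=0$, we get, with $B_j=B(\Theta+k\ell_j)$,
\[
B_0^2\Gamma_*=\sum_j\big\langle B_j\sin\beta_j(\delta V_j^++\delta V_j^-)+VB_j\cos\beta_j(\delta\beta_j^++\delta\beta_j^-)\big\rangle.
\]
We have $\delta V_j^+-\delta V_j^-=2B_j\sin\beta_j$. The first term is therefore $\frac12\langle(\delta V_j^+)^2-(\delta V_j^-)^2\rangle$, and its sum over a lap vanishes. By (\ref{resp}), the second term sums to $B_0^2\Gamma$.

\emph{Step 4: $M_*=M$.} We compute in two ways the mean over $\mathcal C_x$ of the logarithm of the Liouville Jacobian, to order $B_0^2$.

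In the coordinates $(W,x,\Theta)$, the derivatives of $W'$ with respect to $\bar W,x,\Theta$ are $O(B_0^3)$ on $\mathcal C_x$, and so is $\partial_\Theta x'$. Also $\langle\log\partial_\Theta\Theta'\rangle=O(B_0^3)$. The determinant thus contributes
\[
2\varepsilon^2M_*+\partial_x(\varepsilon^2\Gamma)=\varepsilon^2(2M_*-2\Gamma-k\,d\Gamma/dk).
\]
On $W=0$ the logarithm of the Liouville density is $3x+\text{const}+O(B_0)$. Its mean increment is $3\varepsilon^2\Gamma+O(B_0^3)$, since a rigid shift of $\Theta$ does not change means. The total is
\begin{equation}
\varepsilon^2(2M_*+\Gamma-k\,d\Gamma/dk). \label{jac}
\end{equation}

On the other hand, the Jacobian is $\prod_j u_j^+/u_j^-$, and
\begin{equation}
\log\frac{u^+}{u^-}=\frac{4B(t)}{u^++u^-}+O(B_0^3). \label{logu}
\end{equation}
To expand this we need the variations of speed and time. In the convention (\ref{resp}), the amplitude of $\delta V/V$ at path length $\ell$ is $e^{ik\ell}v(\ell)$, where
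\[
v(\ell)=\sum_{\ell-\mathcal L<\ell_i<\ell}\frac{2\sin\beta_i\,e^{-ik(\ell-\ell_i)}}{1-e^{-i\theta}}.
\]
Indeed, $e^{ik\ell}v$ is constant on flights, while $v$ is $\mathcal L$-periodic and jumps by $2\sin\beta_j$ at $\ell_j$. In particular $\partial_kv$ is continuous in $\ell$.

The amplitude of $\delta t_j$ is $k\cos\beta_jf_j-ike^{ik\ell_j}\partial_kv(\ell_j)$. By (\ref{dL}), this solves $\delta t_{j+1}-\delta t_j=k\,\delta L_j-kL_j\,\delta V/V$, and the solution is unique because $e^{i\theta}\ne1$.

Let $v_j$ be the average of the two one-sided values of $v$ at $\ell_j$. The mean of (\ref{logu}) at collision $j$ is, to second order,
\[
-\frac{\varepsilon^2}{\sin\beta_j}\re\Big[ik\bar\kappa_jf_j+k\,\partial_kv_j+v_j+\frac{\bar\kappa_jy_j}{\sin\beta_j}\Big].
\]
The first two terms come from $\dot B\,\delta t$, and the last two from the variation of $u^++u^-$. Since
\[
\re\frac{2e^{-ikD}}{1-e^{-i\theta}}=\frac{\sin(\theta/2-kD)}{\sin(\theta/2)},
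\]
we have $\sum_j\re v_j/\sin\beta_j=Q$. The sum over $j$ is therefore $\varepsilon^2\Lambda$. Comparison with (\ref{jac}) gives $M_*=M$.
\end{proof}

\subsection{Transport analysis}

We return to $\mathcal O$ and a table in $\mathcal P$. The next lemma carries particles across a finite range of velocities, including the resonance at $V=2V_r$.

\begin{lemma}\label{lem2}
Let $I\subset(0,\infty)$ be a compact interval on which $\Gamma\ne0$, with no resonance except possibly $2\theta=\sigma$. If $c_0$ and $B_0$ are small, an orbit with $k_0\in I$ and $|z_0|\le c_0B_0^{3/4}$ leaves $I$ within $O(B_0^{-2})$ laps. Until then $x$ moves monotonically in the direction of the sign of $\Gamma$, and
\begin{equation}
|z_n|=O\big(|z_0|+B_0|\log B_0|\big). \label{pass}
\end{equation}
\end{lemma}

\begin{proof}
Follow the orbit as long as $k\in I$ and $|W|\le\varepsilon^{3/4}$. By (\ref{nfx}), the steps of $x$ have one sign and size comparable to $B_0^2$, so there are $O(B_0^{-2})$ of them. Put
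\[
\Sigma_n=\sum_{j<n}(\sigma+\vartheta_j),\qquad \widetilde W_n=e^{-i\Sigma_n}W_n,\qquad \Psi_n=2\tau_n-\Sigma_n.
\]
Lemma \ref{lem1} gives
\[
\widetilde W_{n+1}=\widetilde W_n+B_0^2F(x_n)e^{i\Psi_n}+O(B_0^2|W_n|+B_0^3),
\]
where $F$ is smooth and is absent if $I$ is nonresonant.

In the resonant case, $\Psi_{n+1}-\Psi_n=\omega_n+O(B_0)$ with $\omega_n=2\mathcal Le^{-x_n}-\sigma\in(-\pi,\pi)$. The sequence $\omega_n$ is monotone, with steps comparable to $B_0^2$. Only $O(B_0^{-1})$ indices have $|\omega_n|\le B_0$. For the others,
\[
e^{i\Psi_n}=\frac{e^{i\Psi_{n+1}}-e^{i\Psi_n}}{e^{i\omega_n}-1}+O\Big(\frac{B_0}{|\omega_n|}\Big).
\]
On each of the ranges $\pm\omega_n>B_0$, the sequence $F(x_n)/(e^{i\omega_n}-1)$ has supremum and total variation $O(B_0^{-1})$. Summation by parts shows that all partial sums of $F(x_n)e^{i\Psi_n}$ are $O(B_0^{-1}|\log B_0|)$.

The discrete Gronwall inequality now gives $|W_n|=O(|W_0|+B_0|\log B_0|)$, which implies (\ref{pass}). For small $c_0$ and $B_0$ this bound is below $\varepsilon^{3/4}/2$. The orbit can therefore leave the region only through an end of $I$.
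\end{proof}

\begin{proof}[Proof of (i)]
By (\ref{sign}) and (\ref{stab}), there is $k_1\in(0,1/(2V_r))$ such that $\Gamma>0$ and $M+\frac34\Gamma<0$ on $[0,k_1]$. Apply Lemma \ref{lem1} on this interval and put
\[
\mathcal R=|W|\,e^{3x/4}B_0^{-3/4}=|W|\,\varepsilon^{-3/4}(1+O(B_0)).
\]
If $\mathcal R\le\frac12$, then $x'>x$ and, for a constant $c>0$,
\[
\mathcal R'\le(1-c\varepsilon^2)\mathcal R+O(\varepsilon^{9/4})\le\tfrac12.
\]
An orbit with $k\le k_1/2$ and $\mathcal R\le\frac12$ at some lap therefore keeps $k\le k_1$ and $\mathcal R\le\frac12$ forever. For small $c_0$, every orbit in (i) either starts in such a state or reaches one, by Lemma \ref{lem2} and (\ref{sign}).

The increments of $x$ are bounded below by a positive number as long as $x$ is bounded. Hence $x_n\to\infty$, and $z_n=O(\varepsilon_n^{3/4})\to0$. Finally, (\ref{nfx}) gives
\[
e^{2x'}-e^{2x}=2B_0^2[\Gamma(k)+O(B_0^{1/2})].
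\]
Summing, with $k_n\to0$ and $\Gamma(0)=2s_1^2s_2\cot\eta$, proves (\ref{law}).
\end{proof}

\begin{proof}[Proof of (ii)]
There is no resonance for $\sigma<\theta<2\sigma$, and $\Gamma<0$ there. Apply Lemma \ref{lem2} to an interval slightly larger than $[1/V_b,1/V_a]$.
\end{proof}

\begin{proof}[Proof of (iii)]
We first find arbitrarily large nonresonant $k_*$ with
\begin{equation}
\Gamma(k_*)=0,\qquad \frac{d\Gamma}{dk}(k_*)>0,\qquad M(k_*)<0. \label{sink}
\end{equation}
A rational relation between $s_1$, $\mathcal L/2=2s_1+s_2$ and $h$ is a nontrivial analytic equation in $(\beta,\eta)$. For almost every table there is no such relation. Then the half-line
\[
k\mapsto(\nu,\theta/2,\gamma)=k\,(s_1,\mathcal L/2,h),\qquad k>0,
\]
is a dense orbit of a minimal linear flow on the three-torus. Let $\partial$ be the derivative along this flow.

By (\ref{sys}), the quantities $N,\Gamma,y_j,f_j$ are smooth functions on the torus where $\Delta\ne0$. By (\ref{Lambda}), (\ref{M}) and (\ref{Q}), we have $2M=m_0+km_1$, with $m_0,m_1$ smooth where $S\Delta\ne0$. Near $S=0$,
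\begin{equation}
m_1=-\frac{(4c_1^2-1)\mathcal L}{2c_1}\,\frac{C\sin\gamma\cos\nu}{S^2}+O(1/|S|). \label{m1}
\end{equation}

Consider the point $\theta/2=\gamma=0$, $\nu=\arccos(-c_2/c_1)\in(\pi/2,\pi)$. There (\ref{N}) gives
\[
N=0,\qquad \partial_\nu N=2c_2(1+c_1)\sin\nu,\qquad \partial_{\theta/2}N=c_2\sin\nu,\qquad \partial_\gamma N=0.
\]
Thus $\partial N=c_2\mathcal L\sin\nu>0$, while $\Delta=2h^2>0$. Near this point the set $\Gamma=0$ is a graph $\nu=\nu(\theta,\gamma)$, on which $\partial\Gamma>0$.

On the graph fix a small $\gamma<0$, so that $\sin\gamma\cos\nu>0$. Then take $\theta\in(0,\sigma/2)$ so small that $m_1<0$, which is possible by (\ref{m1}). On a small piece of the graph around this point there is no resonance, $m_0$ is bounded, and $m_1$ is negative and bounded away from zero. The piece is transverse to the flow, so the half-line crosses it at arbitrarily large $k_*$. All sufficiently large crossings satisfy (\ref{sink}). We choose the $V^{(j)}$ among the values $1/k_*$.

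Fix one such $k_*$ and put $x_*=-\log k_*$. For a small fixed $r>0$ consider
\[
\mathcal T=\{|x-x_*|\le r,\ |W|\le rB_0^{3/4}\},
\]
with $\tau$ arbitrary. Near $\mathcal T$ the functions $(W,x,\tau)$ are coordinates, since they are $C^1$-close to $(z,\log V,\tau)$. Lemma \ref{lem1} and (\ref{sink}) give on $\mathcal T$, for some $c>0$,
\begin{align*}
|x'-x_*|&\le(1-cB_0^2)|x-x_*|+O(B_0^{5/2}),\\
|W'|&\le(1-cB_0^2)|W|+O(B_0^3).
\end{align*}
For small $B_0$, the region $\mathcal T$ is therefore mapped into its interior. Iterating gives $\limsup|x_n-x_*|=O(B_0^{1/2})$ and $\limsup|W_n|=O(B_0)$. The regions belonging to $J$ different values of $k_*$ are disjoint if $r$ is small.
\end{proof}

\section{Final remarks and conclusions}
\label{sec4}

Near an elliptic orbit of the driven stadium-like billiard, the velocity drifts by $B_0^2\Gamma/V$ per lap. For $\mathcal O$, the pole of $\Gamma$ at $V_r$ separates growth from decay. Its limit at infinite velocity gives the exponent $1/2$, and suitable zeros give attracting plateaus. The growth is deterministic and requires no diffusion or mixing. The accelerating set contains an open set of angles at every $V_0>V_r$, once $B_0$ is small. Any ensemble at such a speed with a positive angular density therefore has mean velocity at least a constant times $\sqrt n$.

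The asymmetry of $\mathcal O$ is essential. For the reversed orbit, $h$ and $\Gamma$ change sign. By Lemma \ref{lem2}, particles near it slow down above $V_r$, so the direction of the separation depends on the island. For a period-one orbit of any table, linearising (\ref{ind}) gives
\[
y_{j+1}-2\cos\sigma\,y_j+y_{j-1}=\kappa_{j+1}-\kappa_{j-1}.
\]
Hence
\[
y_j=\frac{i\sin\theta}{\cos\theta-\cos\sigma}\,\kappa_j,\qquad f_j=iy_j\tan(\theta/2)-\kappa_j,
\]
and $\Gamma\equiv M\equiv0$. This includes the table $a=0.5$, $b=0.01$, $l=1$ of \cite{liv}. Away from resonances, its period-one orbits produce neither drift nor attraction at order $B_0^2$.

The attractors belong to the static boundary approximation. A billiard whose walls really move preserves the Liouville volume, so it cannot map a compact region such as $\mathcal T$ into its interior. The simplified and complete models thus have different long-time behaviour at arbitrarily small amplitudes.

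Several questions remain open. We have not quantified how small $B_0$ must be, nor followed the particles in (ii) below $V_r/2$. The theorem does not describe orbits started in the chaotic sea, and it does not explain the trapping inside the period-one islands seen in \cite{liv}. Lemma \ref{lem1} holds for any table, so formulas (\ref{Gamma})--(\ref{M}) can be used to test other elliptic orbits for acceleration and capture.

\end{document}
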